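\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Perspace}{\mathbb P\mathsf{er}}
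\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\done}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf The Calabi--Yau volume is the only natural measure\\[3mm]
on a generic K3 surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Suppose that a probability measure is chosen on each complex K3 surface, measurably and compatibly with isomorphisms. We prove that it is the Calabi--Yau volume for almost every surface. Equivalently, the invariant volume on the Teichm\"uller space has a unique monodromy invariant lift to the universal family. In particular, one cannot choose a point on each K3 surface in a measurable way. We also prove a spectral gap for the motion of the K\"ahler class on the moduli space of pointed K\"ahler K3 surfaces.
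\end{quote}

\tableofcontents

\section{Introduction}

\subsection{K3 surfaces and moduli spaces}

A {\bf K3 surface} is a simply connected compact complex surface $X$ with a nowhere vanishing holomorphic $2$-form $\sigma$. We do not assume that $X$ is algebraic. The probability measure $\vol_X$ proportional to $\sigma\wedge\bar\sigma$ is called the {\bf Calabi--Yau volume}. Every isomorphism of K3 surfaces preserves it.

Anan$'$in and Verbitsky \cite{AV} showed that a single family of polarized hyperk\"ahler manifolds with $b_2>3$ is dense in the moduli space of all their deformations. Verbitsky \cite{V} then proved that the monodromy group is ergodic on the Teichm\"uller space, and found its orbit closures from Ratner's theorem. Thus a measurable numerical invariant of K3 surfaces is constant almost everywhere. These results lie behind work on the Kobayashi pseudometric \cite{KLV}. The SYZ conjecture, which motivated \cite{AV}, has since been proved (\cite{EM}, \cite{O}).

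The theorems of \cite{AV} and \cite{V} concern the base of the universal family, which is essentially a homogeneous space. The total space is not homogeneous, and its dynamics governs the objects which live {\it on} a K3 surface: points, subsets, measures. In this paper we prove a measure classification theorem of Ratner type for the total space.

\subsection{Measure rigidity and automorphisms}

For complex tori the universal family is homogeneous, so its invariant measures are described by Ratner's theory. Besides the Haar measure of the fibres, there are the measures carried by torsion points.

For one projective K3 surface with a large automorphism group, invariant measures were classified by Cantat \cite{C} and Cantat--Dujardin \cite{CD}, using parabolic automorphisms. Filip and Tosatti \cite[Section 7]{FT} restated this in terms of a flow on a bundle with K3 fibres. Stationary measures in nonlinear settings are studied in \cite{BR}, \cite{Ro}, \cite{BEFR} and \cite{BZ}. Our situation is different. A generic K3 surface has no automorphisms and no curves, the group moves the surface in a non-compact base, and the measure depends on the surface only measurably.

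Our proof uses neither entropy nor Lyapunov exponents. It borrows two analytic ideas. One is to use a negative power of the distance between two points as a Lyapunov function (\cite{BS}; compare \cite{EsM}). The other is to turn expansion of covectors into an estimate for pseudodifferential operators, as DeWitt and Dolgopyat do in \cite{DD}. The counting in Section \ref{sec:arith} is akin to Sullivan's shadow lemma \cite{Su}.

\subsection{Teichm\"uller space and the universal family}

We recall some standard facts; see \cite[Chapters 6, 7, 15]{Hu}. Let $(\Lambda,q)$ be the K3 lattice, of signature $(3,19)$. Denote by $\Teich$ a connected component of the space of marked K3 surfaces. It is a non-Hausdorff complex manifold, and the period map
$$\Teich\longrightarrow\Perspace:=\{l\in\mathbb P\Lambda_\C\ |\ q(l,l)=0,\ q(l,\bar l)>0\}$$
is a local isomorphism, bijective outside of countably many divisors. The {\bf monodromy group} $\Gamma\subset O(\Lambda)$ is the subgroup of index $2$ preserving $\Teich$. The invariant volume of $\Perspace$ lifts to a $\Gamma$-invariant measure on $\Teich$, which is ergodic \cite{V}. The words ``almost every K3 surface'' refer to this measure.

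There is a {\bf universal family} $\cU\to\Teich$, and $\Gamma$ acts on $\cU$ by isomorphisms between the fibres. The stabilizer of $X\in\Teich$ acts on the fibre $X$ as $\Aut(X)$.

\subsection{Equivariant families of measures}

Here is our main theorem.

\begin{theorem}\label{main}
Let $\Gamma'\subset\Gamma$ be a subgroup of finite index, and $\mu_X$, $X\in\Teich$, a measurable family of probability measures on the fibres of $\cU$. Assume that $\gamma_*\mu_X=\mu_{\gamma X}$ for all $\gamma\in\Gamma'$ and almost all $X$. Then $\mu_X=\vol_X$ for almost all $X$.
\end{theorem}

So nothing on a K3 surface plays the role of the torsion points of a torus, even measurably. For measures without atoms we prove more. The measure may depend on any additional invariant data, and the measure on the base may be singular.

\begin{definition}
An {\bf equivariant family} consists of a standard Borel $\Gamma$-space $Y$ with an invariant measure $m$, an equivariant Borel map $Y\to\Teich$, $y\mapsto X_y$, which takes $m$ to a locally finite measure, and a Borel family of measures $\mu_y$ on $X_y$, of mass at most $1$, with $\gamma_*\mu_y=\mu_{\gamma y}$.
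\end{definition}

\begin{theorem}\label{relative}
There is a non-empty $\Gamma$-invariant open set $\Omega\subset\Teich$ with the following property. For every equivariant family and $m$-almost every $y$ with $X_y\in\Omega$, the measure $\mu_y$ is the sum of a constant multiple of $\vol_{X_y}$ and a purely atomic measure.
\end{theorem}

The set $\Omega$ has full measure and contains every point with dense orbit.

\begin{remark}
Atoms must be allowed here: take $Y=\cU$ and $\mu_y=\delta_y$. Also, $\Omega\neq\Teich$. Indeed, the period planes containing some $v\in\Lambda$ with $q(v,v)=2$ form a locally finite union of homogeneous submanifolds. By the Torelli theorem, a generic such surface has an antiholomorphic involution acting as $1$ on $v$ and as $-1$ on $v^\perp$. Its Lefschetz number is $-18$. So it fixes a non-empty real surface, which carries the measure $|\sigma|$.
\end{remark}

Let $\mathcal M$ be the moduli space of triples $(X,\omega,x)$, where $\omega$ is a K\"ahler class with $q(\omega,\omega)=1$ and $x\in X$. The homogeneous measure on the pairs $(X,\omega)$ and the measures $\vol_X$ define a probability measure on $\mathcal M$. For almost every $X$ the classes $\omega$ form a hyperbolic space of dimension $19$. Denote by $A_r$ the operator which fixes $(X,x)$ and averages a function over the sphere of radius $r$ about $\omega$.

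\begin{theorem}\label{gap}
There are $C,c>0$ such that $\|A_rf-\int f\|_2\leq Ce^{-cr}\|f\|_2$ for all $f\in L^2(\mathcal M)$ and all $r>0$.
\end{theorem}

For instance, $f$ may be any bounded function of the curvature at $x$ of the Ricci-flat metric in the class $\omega$.

In Section \ref{sec:kummer} we reduce Theorems \ref{main} and \ref{relative} to two propositions, to be proved near the Kummer locus. There a finite index subgroup of $\SL(4,\Z)$ acts by small perturbations of linear maps. Section \ref{sec:arith} gives an inequality for the linear action which survives perturbation. We apply it to pairs of points and to covectors in Section \ref{sec:diffuse}, and to points on two nearby surfaces in Section \ref{sec:finite}. Theorem \ref{gap} is proved in Section \ref{sec:gap}.

\begin{remark}
We do not treat hyperk\"ahler manifolds of higher dimension. Nor do we classify stationary measures, which would be needed for the equidistribution of every individual orbit.
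\end{remark}

\section{Torelli theorem and Kummer surfaces}\label{sec:kummer}

It is convenient to remember the holomorphic form. Let $\widehat\Teich\to\Teich$ be the circle bundle of forms $\sigma$ taken up to a positive factor, and $\widehat\cU$ the pullback of $\cU$. We normalize the forms by $\int\sigma\wedge\bar\sigma=1$, so that $\Gamma$ preserves them. Equivariant families are pulled back to $\widehat\Teich$, with the Haar measure on the circles, without a change of notation.

Put $T:=\R^4/\Z^4$, $G_0:=\SL(4,\R)$ and $H_0:=\SL(2,\C)\subset G_0$. Then $\cS:=G_0/H_0$ is the space of constant complex $2$-forms $s$ on $T$ such that $s\wedge s=0$ and $s\wedge\bar s$ is a fixed volume form. Each $s$ makes $T$ into a complex torus $T_s$. Let $\Gamma_0\subset\SL(4,\Z)$ be the principal congruence subgroup of level $4$.

The Kummer surfaces of the tori $T_s$ form a family pulled back from the simply connected space $\cS/U(1)$. A marking of this family gives a map $\cS\to\widehat\Teich$, equivariant for a homomorphism $\Gamma_0\to\Gamma$. The complement of the exceptional curves $E_0,\dots,E_{15}$ in this family is
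$$P:=\cS\times\big((T\setminus T[2])/\pm1\big)\subset\widehat\cU .$$
The curve $E_0$ lies over the origin. We have $\Lambda_\C=H^2(T,\C)\oplus\bigoplus\C E_i$, and $\Gamma_0$ fixes every $E_i$. For $\theta\in\C^{16}$ put
$$t:=(\theta_0^2,\dots,\theta_{15}^2),\qquad
l(s,\theta):=s+\frac{\sum t_i}{q(s,\bar s)}\,\bar s+\sum\theta_iE_i .$$
The vector $l(s,\theta)$ is isotropic, and $\gamma\, l(s,\theta)=l(\gamma s,\theta)$ for $\gamma\in\Gamma_0$. By the local Torelli theorem, $(s,\theta)$ are coordinates on $\widehat\Teich$ near any compact part of $\cS$. Note that $\Gamma_0$ does not change $\theta$.

\begin{lemma}\label{chart}
Let $O\subset P$ be open and relatively compact. For small $\rho>0$ there is a smooth open embedding $\Phi:O\times\{|\theta|<\rho\}\to\widehat\cU$, compatible with the coordinates $(s,\theta)$, with $\Phi(p,0)=p$ and with the following property. For any $\gamma\in\Gamma_0$, any compact $K\subset O\cap\gamma^{-1}O$, all $p\in K$ and all sufficiently small $\theta$,
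$$\gamma\,\Phi(p,\theta)=\Phi(\gamma_t(p),\theta).$$
Here $\gamma_t(p)$ is a smooth function of $(p,t)$, equal to $\gamma p$ at $t=0$.
\end{lemma}

\head{Proof} We use the description by Burns and Wahl \cite{BW} of the deformations of a nodal K3 surface, applied to $T_s/\pm1$. Its Kuranishi space is smooth, and is the quotient of the Kuranishi space of the Kummer surface by the reflections in the $E_i$. The smooth family is a simultaneous resolution of the pullback of the nodal family. The reflections change the signs of the $\theta_i$, and $t_i$ is, up to a unit, the parameter which smooths the $i$-th node.

The surfaces have no holomorphic vector fields, so an isomorphism of central fibres extends uniquely to the Kuranishi families. We obtain a family of nodal surfaces with parameters $(s,t)$, on which each $\gamma\in\Gamma_0$ acts near $t=0$. Away from the nodes it is a submersion. Trivialize it smoothly in the $t$-direction near $\bar O$, and pull back by $\theta\mapsto t$.\done

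To get off the exceptional curves we use one special surface. Let $R:=\Z[\sqrt{-2}]$ and $E:=\C/R$. Identify $T$ with $E\times E$, with coordinates $(z,w)$. Let $s_1\in\cS$ be proportional to $dz\wedge dw$, and let $X_1$ be the corresponding Kummer surface.

\begin{lemma}\label{special}
Every non-empty closed $\Aut(X_1)$-invariant set $Z\subset X_1$ contains a point $\pm(a,0)$ with $a\in E\setminus E[2]$.
\end{lemma}

\head{Proof} The Hermitian matrix
$\left(\begin{smallmatrix}2&1+\sqrt{-2}\\1-\sqrt{-2}&2\end{smallmatrix}\right)$
has determinant $1$ and takes only even values on $R^2$. It defines an indecomposable principal polarization, so $E\times E$ is the Jacobian of a curve of genus $2$. Hence $X_1$ has a switch, that is, an automorphism exchanging the curves $E_i$ with the sixteen tropes \cite{Ke}.

The level $2$ subgroup of $\SL(2,R)$ is a lattice in $\SL(2,\C)$, so all its orbits on $E_i\cong\C P^1$ are dense. Thus if $Z$ meets $E_i$, it contains $E_i$, and therefore a trope. In any case $Z$ contains a point $\pm(z,w)$ with $(z,w)\notin T[2]$.

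If $(z,w)$ is a torsion point, an element of $\SL(2,R)$ takes it to the required form, because $R$ is a principal ideal domain. Otherwise we may assume that $w$ has infinite order. The closure of $Rw$ is then an infinite closed subgroup of $E$ stable under $\sqrt{-2}$, so it equals $E$. Applying the maps $(z,w)\mapsto(z+\lambda w,w)$, $\lambda\in R$, we get $\pm(0,w)\in Z$, and hence $\pm(w,0)\in Z$.\done

The following two propositions are proved in Sections \ref{sec:diffuse} and \ref{sec:finite}.

\begin{proposition}\label{diffuse}
Every compact set $K\subset P$ has an open neighbourhood $N\subset\widehat\cU$ such that, for any equivariant family of measures without atoms and $m$-almost every $y$, the measure $\mu_y$ is a locally constant multiple of $\vol_{X_y}$ on $N\cap X_y$.
\end{proposition}

\begin{proposition}\label{finite}
There is no measurable family of non-empty finite sets $F(X)\subset X$, defined for almost all $X\in\Teich$, such that $\gamma F(X)=F(\gamma X)$ for all $\gamma\in\Gamma$.
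\end{proposition}

\head{Proof of Theorem \ref{relative}} The non-atomic parts of the $\mu_y$ form an equivariant family, so we may assume that there are no atoms. By Lemma \ref{special}, each point of $X_1$ is moved into $P$ by some automorphism. By compactness, there are $f_1,\dots,f_n\in\Aut(X_1)\subset\Gamma$ and a compact $K\subset P$ such that the sets $f_j^{-1}K$ cover the fibre over $s_1$. Take $N$ from Proposition \ref{diffuse}. Then
\begin{equation}\label{cover}
f_1^{-1}N\cup\dots\cup f_n^{-1}N\ \supset\ \widehat\cU|_{\Omega_1}
\end{equation}
for some neighbourhood $\Omega_1$ of $s_1$ in $\widehat\Teich$. For almost every $y$ over $\Omega_1$, the density of $\mu_y$ is locally constant on all of $X_y$, hence constant. Let $\Omega$ be the image of $\Gamma\Omega_1$ in $\Teich$.\done

\head{Proof of Theorem \ref{main}} The measures $\gamma_*\mu_{\gamma^{-1}X}$ form an equivariant family on $\Teich\times\Gamma/\Gamma'$. Their sum over $\Gamma/\Gamma'$ is a $\Gamma$-equivariant family on $\Teich$. If this sum had atoms for a set of $X$ of positive measure, it would have atoms almost everywhere, by ergodicity. Its atoms of maximal mass would then contradict Proposition \ref{finite}. So there are no atoms, and Theorem \ref{relative} applies.\done

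\section{Arithmetic subgroups in $\SL(4,\R)$}\label{sec:arith}

Let $V\to P$ be the bundle of non-zero vectors tangent to the fibres of $P\to\cS$. We measure them with the standard norm of $\R^4$, and compare vectors at nearby points using the flat structure of $T$.

\begin{proposition}\label{weights}
There is a relatively compact open set $W\subset P$ with the following property. Let $K\subset P$ be compact, and $K'$ a compact neighbourhood of $K$. Then there are smooth functions $c_\gamma\geq0$ on $V$, $\gamma\in\Gamma_0$, homogeneous of degree $0$, supported over $K'$, and zero for all but finitely many $\gamma$, such that
\begin{itemize}
\item[(a)] $\sum_\gamma c_\gamma=1$ over $K$;
\item[(b)] if $v\in\supp c_\gamma$, then $\gamma v$ lies over $W$ and $|\gamma v|\geq2|v|$;
\item[(c)] $\sum_\gamma c_\gamma(\gamma^{-1}v)\,|\gamma^{-1}v|^{-3}\leq\frac14|v|^{-3}$ for all $v\in V$.
\end{itemize}
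\end{proposition}

\head{Proof of Proposition \ref{weights}: Step 1} We bound from above the number of elements which keep a given vector short.

The set $\{h\in H_0\ |\ \|h\|\leq L\}$ has Haar volume of order $L^4$ as $L\to\infty$. Let $u,u'$ be an orthonormal basis of $\C^2$. An element $h$ is determined by $a:=hu$ and by the number $\zeta\in\C$ for which $hu'-\zeta a\perp a$. In these coordinates the Haar measure is $da\,d\zeta$, and $|\zeta|\leq\|h\|/|a|$. Hence
$$\vol\{h\ |\ \|h\|\leq L,\ |hu|\leq r\}\leq CL^2\int_{|a|\leq r}|a|^{-2}da\leq C'L^2r^2 .$$

Fix a compact set $Q\subset\cS$. If $s=gH_0$ and $\gamma s$ lie in $Q$, we can write $\gamma g=g_\gamma h_\gamma$, with $h_\gamma\in H_0$ and with $g,g_\gamma$ in a fixed compact subset of $G_0$. In particular, $\|\gamma\|$, $\|h_\gamma\|$ and $\|\gamma^{-1}\|$ are comparable. Let $D$ be a compact neighbourhood of $1$ in $H_0$. If $Dh_\gamma$ meets $Dh_{\gamma'}$, then $\gamma'\gamma^{-1}$ is bounded. Since $\Gamma_0$ is discrete, the sets $Dh_\gamma$ overlap with bounded multiplicity. The volume estimate now gives, for $s\in Q$ and a unit vector $v\in\R^4$,
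\begin{equation}\label{upper}
\#\{\gamma\in\Gamma_0\ |\ \gamma s\in Q,\ \|\gamma\|\leq L,\ |\gamma v|\leq r\}\leq C_QL^2r^2 .
\end{equation}

\head{Step 2} Let $W'\subset\cS\times T$ be a relatively compact open set which meets the orbit $\Gamma_0p$. We show that, for some $c>0$ depending on $p$ and $W'$, and all large $L$,
\begin{equation}\label{lower}
\#\{\gamma\in\Gamma_0\ |\ \gamma p\in W',\ \|\gamma\|\leq L\}\geq cL^4 .
\end{equation}

Write $p=(gH_0,x)$. The space $\Gamma_0\backslash(G_0\times T)$ is the quotient of $G_0\ltimes\R^4$ by a lattice, and $H_0$ acts on it from the right. By Ratner's theorem \cite{Ra}, the closure of $[g,x]H_0$ is a homogeneous space with an invariant probability measure. By Shah's theorem \cite[Corollary 1.2]{Sh}, the uniform measures on $[g,x]\,SU(2)\,h$ converge to this measure as $h\to\infty$ in $H_0$. Hence so do the averages over $\{\|h\|\leq L\}$.

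Choose a relatively compact open set $\widetilde W\subset G_0\times T$ projecting onto $W'$. Its image meets $[g,x]H_0$. So the set of those $h$ with $\|h\|\leq L$ for which $(\gamma gh,\gamma x)\in\widetilde W$ for some $\gamma\in\Gamma_0$ has volume at least $c'L^4$. Each such $\gamma$ satisfies $\gamma p\in W'$ and $\|\gamma\|\leq CL$, and it serves for a set of $h$ of bounded volume. This proves \eqref{lower}.

\head{Step 3} We find a relatively compact open $W\subset P$ with $\Gamma_0W=P$.

Let $\varphi:\C^3\to H_0$ be the product of an upper, a lower and an upper unipotent matrix. This is a polynomial map, and its image contains an open set. The non-divergence theorem \cite[Theorem 5.2]{KM} gives $\epsilon_0>0$ with the following property. Let $\Delta\subset\R^4$ be a unimodular lattice. Suppose that for each non-zero primitive subgroup $\Delta'\subset\Delta$, the covolume of $\varphi(\zeta)\Delta'$ is at least $1$ for some $\zeta$ in a given ball. Then, for some $\zeta$ in this ball, $\varphi(\zeta)\Delta$ has no non-zero vector shorter than $\epsilon_0$.

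The hypothesis holds for any $\Delta$ on a large enough ball about $0$. Indeed, only finitely many $\Delta'$ have covolume less than $1$. For each of them the covolume of $\varphi(\zeta)\Delta'$ is unbounded, since $H_0$ is irreducible on $\R^4$. By Mahler's criterion, there is a relatively compact open $B\subset\cS$ with $\Gamma_0B=\cS$.

By \eqref{upper} and \eqref{lower}, for each $s\in\bar B$ and each unit vector $v$ there is $\gamma$ with $\gamma s\in B$ and $|\gamma v|>2$. By compactness, finitely many $\gamma$ suffice. Let $A_0$ bound their norms. The group $\Gamma_0$ fixes $T[2]$. So if $0<\dist(x,T[2])<1/(4A_0)$, one of these elements at least doubles this distance and keeps $s$ in $B$. Iterating, we see that
$$W:=B\times\{\pm x\ |\ \dist(x,T[2])>1/(5A_0)\}$$
meets every orbit in $P$.

\head{Step 4} We construct the $c_\gamma$. Fix a large $L_0$. Let $v$ be a unit vector over $p\in K$. By \eqref{upper} and \eqref{lower}, there is a power of two $L\geq L_0$ for which the set
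$$\Sigma:=\{\gamma\in\Gamma_0\ |\ \gamma p\in W,\ \|\gamma\|\leq L,\ |\gamma v|>L^{3/4}\}$$
has at least $cL^4-CL^{7/2}\geq L^{15/4}$ elements. For $\gamma\in\Sigma$, these conditions remain true in a neighbourhood of $v$, which we choose over $K'$.

Cover the unit vectors over $K$ by finitely many such neighbourhoods, with data $L_i,\Sigma_i$. Take smooth functions $\phi_i\geq0$ with compact support in them, such that $\sum\phi_i\leq1$, with equality over $K$. Put
$$c_\gamma:=\sum_{i:\ \gamma\in\Sigma_i}\frac{\phi_i}{\#\Sigma_i},$$
and extend by homogeneity. Then (a) and (b) hold.

To check (c), let $|v|=1$, and consider the terms with $L_i=L$. An element $\gamma$ contributes only if $v$ lies over $W$, the vector $\gamma^{-1}v$ lies over $K'$, $\|\gamma^{-1}\|\leq CL$ and $|\gamma^{-1}v|\leq L^{-3/4}$. By \eqref{upper}, there are at most $CL^{1/2}$ such elements, where $C$ depends only on $K'$ and $W$. Each has weight at most $L^{-15/4}$, and $|\gamma^{-1}v|^{-3}\leq L^3$. These terms add up to at most $CL^{-1/4}$. The sum over all powers of two $L\geq L_0$ is less than $1/4$ when $L_0$ is large.\done

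Call $u\in V$ a {\bf $\delta$-preimage} of $v$ under $\gamma$ if its base point is within $\delta$ of the base point of $\gamma^{-1}v$, and $|u-\gamma^{-1}v|\leq\delta|v|$. Only finitely many $\gamma$ and a compact set of unit vectors are involved in Proposition \ref{weights}. So uniform continuity gives the following.

\begin{corollary}\label{stable}
For the functions $c_\gamma$ above, there are $\delta>0$ and $A>1$ such that the following holds. Let $v\in V$, and let $u_\gamma$ be a $\delta$-preimage of $v$ under $\gamma$, for $\gamma$ in some subset of $\Gamma_0$. If $c_\gamma(u_\gamma)\neq0$, then $v$ lies over $W$ and $|u_\gamma|\leq|v|\leq A|u_\gamma|$. Moreover,
\begin{equation}\label{key}
\sum_\gamma c_\gamma(u_\gamma)\Big(\frac{|v|}{|u_\gamma|}\Big)^d\leq\frac12\qquad\text{for }0\leq d\leq3.\done
\end{equation}
\end{corollary}

\section{Measures without atoms}\label{sec:diffuse}

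This section proves Proposition \ref{diffuse}. Fix a chart as in Lemma \ref{chart}, with $O$ containing $\bar W$ and the given compact set. Let $Y_\rho$ be the set of $y$ which lie over the base of this chart and have $|\theta|<\rho$. It has finite measure.

In each step below, $K$ is an arbitrary compact set with $W\subset K\subset O$, and $c_\gamma$ are the functions of Proposition \ref{weights}, with $K'\subset O$. Each assertion holds for all small enough $\rho$. The bound on $\rho$ depends on $K$, but not on the equivariant family. In particular, we take $\rho$ so small that every $u\in\supp c_\gamma$ is a $\delta/2$-preimage of $D\gamma_t(u)$.

Write $\mu_y=f_y\vol_{X_y}$, where $f_y$ is a distribution. We say that the family is {\bf of class $H^k$} if, for each $\chi\in C_c^\infty(O)$, one has $\int_{Y_\rho}\|\chi f_y\|_{H^k}^2\,dm<\infty$ for small $\rho$. The Sobolev norms are taken along the fibres.

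\head{Step 1} We show that the family is of class $H^{-1/2}$.

The measure $\Pi:=\int\mu_y\otimes\mu_y\,dm$ on triples $(y,p,p')$ is $\Gamma$-invariant. Restrict it to $y\in Y_\rho$, and identify a pair of distinct nearby points with the vector $v=p'-p$ at $p$. Choose $r_0$ so small that a pair $u\in\supp c_\gamma$ with $|u|\leq r_0$ is a $\delta$-preimage of its image under $\gamma_t$. For $0<r<r_0$ put
$$I(r):=\int_{p\in K,\ r\leq|v|\leq r_0}|v|^{-3}\,d\Pi<\infty .$$
Insert $\sum c_\gamma=1$, and change variables by $\gamma$ in the term with $c_\gamma$. Corollary \ref{stable} with $d=3$ gives
$$I(r)\leq\frac12\int_{p\in W,\ r\leq|v|\leq Ar_0}|v|^{-3}\,d\Pi\leq\frac12I(r)+r_0^{-3}m(Y_\rho).$$
Hence $I(r)$ stays bounded as $r\to0$. The diagonal has $\Pi$-measure zero, because there are no atoms. For a finite measure $\mu$ with compact support in $\R^4$,
$$\iint|p-p'|^{-3}\,d\mu\,d\mu=\mathrm{const}\int|\hat\mu(\xi)|^2|\xi|^{-1}\,d\xi .$$
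Applying this in flat coordinates on the fibres proves the claim.

\head{Step 2} Let $k\geq0$. We show that a family of class $H^{k-1/2}$ is of class $H^k$.

Identify the covectors on each fibre with vectors by means of the symplectic form $\Re\sigma$. This identification commutes with $\Gamma$. Thus the norm $|\xi|$, the functions $c_\gamma$ and Corollary \ref{stable} make sense for covectors.

For a real symbol $a$ on the fibrewise cotangent bundle, supported over $K$, put
$$Q_y(a):=\Re\langle\Op(a)f_y,f_y\rangle_{L^2(\vol)} .$$
Here $\Op$ is a fixed quantization whose kernels are supported near $K$. Let $e_y:=\|\chi'f_y\|^2_{H^{k-1/2}}$, where $\chi'\in C^\infty_c(O)$ equals $1$ on a large enough neighbourhood of $K$. By assumption, $e_y$ is integrable. We need three facts from \cite[Section 18.1]{Ho}. They hold uniformly for $a$ in a bounded subset of the symbol class $S^{2k}$, and $b$ in a bounded subset of $S^k$.
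\begin{itemize}
\item[(i)] If $a\geq0$, then $Q_y(a)\geq-Ce_y$ (the sharp G\aa rding inequality).
\item[(ii)] For fixed $\gamma$, one has $Q_{\gamma y}(a\circ\gamma^{-1})=Q_y(a)+O(e_y+e_{\gamma y})$ if both symbols are supported over $K$. This is the change of variables formula, combined with $\gamma_*f_y=f_{\gamma y}$.
\item[(iii)] $Q_y(b^2)=\|\Op(b)f_y\|^2+O(e_y)$ for real $b$.
\end{itemize}

Let $\psi\geq0$ be a smooth non-decreasing function which vanishes near $0$ and equals $1$ on $[1,\infty)$. For $0<\epsilon\leq1$ put
$$w_\epsilon(\xi):=\psi(|\xi|)^2\,(1+|\xi|^2)^k\,(1+\epsilon|\xi|^2)^{-1/2}.$$
These symbols are bounded in $S^{2k}$, and their square roots are bounded in $S^k$. Each of them has order $2k-1$, so all the expressions below are finite for $f_y\in H^{k-1/2}$. If $|\xi|\leq|\xi'|$, then $w_\epsilon(\xi)\leq w_\epsilon(\xi')\,|\xi'|/|\xi|$.

Let $\chi$ be a smooth function supported in $K$, with $0\leq\chi\leq1$ and $\chi=1$ on $W$. Put $a_\epsilon:=\chi^2w_\epsilon$. Corollary \ref{stable} with $d=1$ gives
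$$a_\epsilon=\sum_\gamma c_\gamma a_\epsilon,\qquad
\sum_\gamma(c_\gamma a_\epsilon)\circ\gamma^{-1}\leq\frac12a_\epsilon .$$
Let $J_\epsilon:=\int_{Y_\rho}Q_y(a_\epsilon)\,dm$. Using the first identity, then (ii) and the invariance of $m$, and then (i), we obtain
\begin{equation}\label{garding}
J_\epsilon\leq\frac12J_\epsilon+C\int_{Y_\rho}e_y\,dm ,
\end{equation}
with $C$ independent of $\epsilon$. So $J_\epsilon$ is bounded from above. Let $\epsilon\to0$. By (iii) and Fatou's lemma, $\int\|\chi f_y\|^2_{H^k}\,dm<\infty$. As $K$ was arbitrary, the claim follows.

\head{Step 3} By Step 1 and three applications of Step 2, the family is of class $H^1$. The fibrewise differential $df_y$ is therefore a measurable field of covectors over $K$. It is equivariant, since $\Gamma$ preserves the Calabi--Yau volumes.

Let $M$ be the measure, with respect to $\int\vol_{X_y}dm$, of the set of pairs $(y,p)$ with $y\in Y_\rho$, $p\in K$ and $df_y(p)\neq0$. It is finite. Insert $\sum c_\gamma(df_y)=1$, and change variables as in Step 1. Corollary \ref{stable} with $d=0$ gives $M\leq M/2$. Hence $M=0$, and $f_y$ is locally constant on the interior of $K$ for almost every $y\in Y_\rho$. Choosing $K$ with the given compact set in its interior proves Proposition \ref{diffuse}.\done

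\section{Equivariant finite sets}\label{sec:finite}

On the Kummer locus, the torsion points give $\Gamma_0$-invariant finite sets. We first compute the obstruction to deforming them.

Let $e:=(1,0,\dots,0)\in\C^{16}$, and let $\eta\in\Gamma_0$ be the map $(z,w)\mapsto(z+4w,w)$ of $E\times E$. For $a\in E\setminus E[2]$, it fixes the point $p_a:=(s_1,\pm(a,0))\in P$. We regard $dw$ as a fixed $\C$-valued linear form on $\R^4$; it satisfies $dw\circ\eta=dw$. In a chart as in Lemma \ref{chart}, put
$$\beta(a):=dw\Big(\frac{d}{d\epsilon}\Big|_{\epsilon=0}\eta_{\epsilon e}(p_a)\Big).$$

\begin{lemma}\label{wp}
The function $\beta$ is a non-zero multiple of the derivative $\wp'$ of the Weierstrass function of $E$. In particular, $\beta(a)\neq0$ for all $a\in E\setminus E[2]$.
\end{lemma}

\head{Proof} The nodal surfaces with parameters $s=s_1$, $t=\tau e$ form a holomorphic family $\mathcal Y$ over a disc with coordinate $\tau$. The map $\eta$ acts on $\mathcal Y$ holomorphically and preserves $\tau$. It fixes each point of the curve $D:=\{w=0\}$ in the central fibre. Away from the nodes,
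$$\beta=dw(D\eta(\zeta)-\zeta),$$
where $\zeta$ is any tangent vector to $\mathcal Y$ with $d\tau(\zeta)=1$. The choice of $\zeta$ does not matter, since $dw\circ\eta=dw$. Thus $\beta$ is holomorphic on $E\setminus E[2]$. It is odd, because $-1$ changes the sign of $dw$.

Near each node other than the origin, $\mathcal Y$ is the product of $\C^2/\pm1$ and a disc. There $\eta$ lifts to the double cover, so $\beta$ extends holomorphically.

At the origin, $\mathcal Y$ is smooth. It has coordinates $x_1,x_2,x_3$ which restrict to $z^2,zw,w^2$ on the central fibre, and $\tau=\lambda\cdot(x_1x_3-x_2^2)$ with $\lambda$ a unit. Along $D$ we have $d\tau(\partial_3)=\lambda z^2$. Also, $x_2\circ\eta=x_2+4x_3+\tau h$ with $h$ holomorphic. Therefore
$$dx_2(D\eta(\partial_3)-\partial_3)=4+O(z^2)$$
along $D$. The vector $D\eta(\partial_3)-\partial_3$ is tangent to the central fibre, on which $dx_2=z\,dw$ along $D$. We get $\beta=(4+O(z^2))/(\lambda z^3)$.

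So $\beta$ is an odd elliptic function with a single pole, of order exactly $3$. Such a function is a non-zero multiple of $\wp'$.\done

\head{Proof of Proposition \ref{finite}: Step 1} Suppose that $F$ exists. We move the problem to a neighbourhood of a point $p_a$.

By ergodicity, $\#F(X)$ is constant almost everywhere. Let $Z\subset\cU$ be the support of the measure $\int\sum_{p\in F(X)}\delta_p\,dX$. It is closed and $\Gamma$-invariant. It meets $X_1$, for otherwise $F(X)$ would be empty for almost all $X$ near $X_1$. By Lemma \ref{special}, $Z$ contains a point $\pm(a,0)\in X_1$ with $a\notin E[2]$.

Take a compact set $K\supset W$ with $p_a$ in its interior, the functions $c_\gamma$ for $K$, and a chart containing $K'$. Choose one of the $2^{16}$ branches $\theta(t)$ determined by the signs of the $\Re\theta_i$, and write $F(s,t)$ for the resulting finite sets. Let $ds$ be the invariant measure on $\cS$. Restrict $t$ to a small ball, and put
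$$\nu:=\int\sum_{p\in F(s,t)}\delta_{(p,t)}\,ds\,dt .$$
This measure is invariant under the maps $\gamma_t$. For a suitable choice of the branch, $(p_a,0)$ lies in its support.

\head{Step 2} We show that $F$ is Lipschitz in the direction $e$ with high probability. More precisely, there is a constant $C_0$ such that
\begin{equation}\label{lip}
\nu\big\{(p,t)\ \big|\ p\in K,\ \dist(p,F(s,t+\epsilon e))\geq C_0\epsilon\big\}\longrightarrow0\quad\text{as }\epsilon\to0^+ .
\end{equation}

Let $\Pi_\epsilon$ be the integral over $ds\,dt$ of the counting measure on the pairs $(p,p')\in F(s,t)\times F(s,t+\epsilon e)$ in the chart. It is invariant under $(p,p')\mapsto(\gamma_t(p),\gamma_{t+\epsilon e}(p'))$. By Lemma \ref{chart}, this map takes $v=p'-p$ to
$$\gamma v+O\big((|t|+|v|)\,|v|\big)+O(\epsilon).$$
So if the ball of parameters $t$ is small, $C_0$ is large and $r$ is small, Corollary \ref{stable} applies to the pairs with $C_0\epsilon\leq|v|\leq r$. Put
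$$M(\epsilon,r):=\Pi_\epsilon\{p\in K,\ C_0\epsilon\leq|v|\leq r\}.$$
Inserting $\sum c_\gamma=1$ and using \eqref{key} with $d=0$, we get
$$M(\epsilon,r)\leq\frac12M(\epsilon,r)+\frac12\Pi_\epsilon\{p\in K,\ r\leq|v|\leq Ar\}.$$

Translations are continuous in measure, so $F(s,t+\epsilon e)\to F(s,t)$ in measure as $\epsilon\to0$. Hence
$$\limsup_{\epsilon\to0}M(\epsilon,r)\leq\Pi_0\{p\in K,\ r\leq|v|\leq Ar\}.$$
The right-hand side tends to $0$ with $r$, since $\Pi_0$ is finite. For the same reason of continuity in measure, for fixed $r$ the set of $p\in K$ with $\dist(p,F(s,t+\epsilon e))>r$ has $\nu$-measure tending to $0$. These two facts give \eqref{lip}.

\head{Step 3} We obtain a contradiction. By Lemma \ref{wp}, there is an integer $n$ with $n|\beta(a)|>3C_0\|dw\|$. Put $\gamma:=\eta^n$. Since $\eta$ fixes $p_a$ and $dw$, the chain rule gives
$$dw\Big(\frac d{d\epsilon}\Big|_{\epsilon=0}\gamma_{\epsilon e}(p_a)\Big)=n\beta(a).$$
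Choose a neighbourhood $U$ of $(p_a,0)$ such that $U$ and $\gamma U$ lie over $K$. If $U$ and $\epsilon$ are small enough, then for $(p,t)\in U$ and $|v|\leq C_0\epsilon$ the vector $v':=\gamma_{t+\epsilon e}(p+v)-\gamma_t(p)$ satisfies
$$|dw(v')-dw(v)-\epsilon n\beta(a)|\leq C_0\epsilon\|dw\| .$$
Therefore $C_0\epsilon<|v'|\leq C_1\epsilon$, with $C_1$ independent of $\epsilon$.

Apply \eqref{lip} on $U$ and on $\gamma U$. Outside of a subset of $U$ of $\nu$-measure $o(1)$, the set $F(s,t+\epsilon e)$ contains a point $p+v$ with $|v|<C_0\epsilon$, and the set $F(\gamma s,t+\epsilon e)$ contains a point within $C_0\epsilon$ of $\gamma_t(p)$. By equivariance, the latter set also contains $\gamma_t(p)+v'$. So it has two distinct points at distance at most $(C_0+C_1)\epsilon$.

The set of parameters for which $F$ has two such points has measure tending to $0$ with $\epsilon$. Thus $\nu(U)=0$, which contradicts Step 1.\done

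\section{The spectral gap}\label{sec:gap}

\head{Proof of Theorem \ref{gap}: Step 1} We restate the theorem in terms of representations.

Let $G\subset O(\Lambda_\R)$ be the subgroup preserving the orientation of positive $3$-planes. Identify it with a set of orthonormal frames $g=(e_1,\dots,e_{22})$. For almost every $g$ there is a unique $X_g\in\Teich$ with period $e_1+\sqrt{-1}\,e_2$, and $e_3$ is a K\"ahler class on it. The group $H:=SO^0(1,19)$ acts on the last twenty vectors and does not change $X_g$. So it acts on the probability space
$$\mathcal W:=\Gamma\backslash\{(g,x)\ |\ x\in X_g\}.$$
Functions on $\mathcal M$ lift to $SO(19)$-invariant functions on $\mathcal W$, and $A_r$ is the average over a double coset of $SO(19)$.

In a unitary representation of $H$ without almost invariant vectors, the matrix coefficients of $SO(19)$-invariant unit vectors decay at a uniform exponential rate \cite{Co}. The space $L^2_0(\Gamma\backslash G)$ of functions with zero mean is such a representation, because $G$ has property (T) and so its matrix coefficients decay uniformly \cite{Co}. It remains to exclude an almost invariant sequence of real unit vectors $f_n\in L^2(\mathcal W)$ with zero mean on every fibre.

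\head{Step 2} Suppose that such a sequence exists. We descend it to $Y_0:=G/H$.

The functions $g\mapsto\|f_n(g,\cdot)\|_2$ on $\Gamma\backslash G$ are almost invariant, so they tend to $1$ in $L^2$. Choose a locally bounded Borel section $j:Y_0\to G$. Let $u_n(y)\in L^2_0(X_y)$ be the average of $f_n(j(y)h,\cdot)$ over $h$ in a fixed compact neighbourhood of $1$ in $H$. By almost invariance, $u_n(gH)-f_n(g,\cdot)\to0$ in $L^2_{\rm loc}(G)$. Hence, for each $\gamma\in\Gamma$,
\begin{equation}\label{almost}
\|u_n(y)\|_2\to1,\qquad\|\gamma_*u_n(y)-u_n(\gamma y)\|_2\to0\qquad\text{in }L^2_{\rm loc}(Y_0).
\end{equation}
We replace $u_n(y)$ by $0$ wherever its norm exceeds $2$. This preserves \eqref{almost}.

\head{Step 3} We show that $u_n\to0$, first weakly and then strongly.

Let $Y\to Y_0$ be the bundle of closed balls of radius $2$ in $L^2_0(X_y)$, with the weak topology. Its fibres are compact and metrizable. Push the invariant measure of $Y_0$ to the graph of $u_n$. Along a subsequence these measures converge, as Young measures, to a measure on $Y$ with the same projection. The limit is $\Gamma$-invariant by \eqref{almost}.

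Apply Theorem \ref{relative} to the families $(y,u)\mapsto\frac12u^\pm\vol_{X_y}$, where $u^\pm$ are the positive and negative parts of $u$. It shows that $u$ is constant, and so zero, almost everywhere on $Y$. The inclusion $L^2\subset H^{-1/2}$ is compact. Hence $\|u_n(y)\|_{H^{-1/2}}\to0$ in $L^2$ over any compact part of $\widehat\Teich$.

Now repeat the derivation of \eqref{garding} for $u_n$, with $k=0$ and $\epsilon=0$. By \eqref{almost}, the failure of equivariance adds only $o(1)$ to the integral of (ii). The error term $\int e_y\,dm$ tends to $0$. So every compact $K\subset P$ has a neighbourhood $N\subset\widehat\cU$ on which $u_n\to0$ in $L^2$. As in \eqref{cover}, finitely many translates of such an $N$ cover all fibres over a non-empty open subset of $\widehat\Teich$. By the second part of \eqref{almost}, $u_n\to0$ in $L^2$ locally over this subset. This contradicts the first part.\done

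{\small
\begin{thebibliography}{BEFR}

\bibitem[AV]{AV} Anan$'$in, S., Verbitsky, M., {\em Any component of moduli of polarized hyperk\"ahler manifolds is dense in its deformation space,} J. Math. Pures Appl. {\bf101} (2014), 188--197, arXiv:1008.2480.

\bibitem[BS]{BS} Baxendale, P., Stroock, D., {\em Large deviations and stochastic flows of diffeomorphisms,} Probab. Theory Related Fields {\bf80} (1988), 169--215.

\bibitem[BZ]{BZ} B\'enard, T., Zhang, Z., {\em Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime,} arXiv:2605.27008.

\bibitem[BEFR]{BEFR} Brown, A., Eskin, A., Filip, S., Rodriguez Hertz, F., {\em Measure rigidity for generalized u-Gibbs states and stationary measures via the factorization method,} arXiv:2502.14042.

\bibitem[BR]{BR} Brown, A., Rodriguez Hertz, F., {\em Measure rigidity for random dynamics on surfaces and related skew products,} J. Amer. Math. Soc. {\bf30} (2017), 1055--1132.

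\bibitem[BW]{BW} Burns, D., Wahl, J., {\em Local contributions to global deformations of surfaces,} Invent. Math. {\bf26} (1974), 67--88.

\bibitem[C]{C} Cantat, S., {\em Sur la dynamique du groupe d'automorphismes des surfaces K3,} Transform. Groups {\bf6} (2001), 201--214.

\bibitem[CD]{CD} Cantat, S., Dujardin, R., {\em Invariant measures for large automorphism groups of projective surfaces,} arXiv:2110.04213.

\bibitem[Co]{Co} Cowling, M., {\em Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples,} Lecture Notes in Math. {\bf739}, Springer, 1979, 132--178.

\bibitem[DD]{DD} DeWitt, J., Dolgopyat, D., {\em Conservative coexpanding on average diffeomorphisms,} arXiv:2503.06855.

\bibitem[EM]{EM} Engel, P., Mauri, M., {\em Hyperk\"ahler SYZ conjecture,} arXiv:2610.12277.

\bibitem[EsM]{EsM} Eskin, A., Margulis, G., {\em Recurrence properties of random walks on finite volume homogeneous manifolds,} in: Random walks and geometry, de Gruyter, 2004, 431--444.

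\bibitem[FT]{FT} Filip, S., Tosatti, V., {\em Canonical currents and heights for K3 surfaces,} arXiv:2103.02095.

\bibitem[H\"o]{Ho} H\"ormander, L., {\em The analysis of linear partial differential operators III,} Springer, 1985.

\bibitem[Hu]{Hu} Huybrechts, D., {\em Lectures on K3 surfaces,} Cambridge University Press, 2016.

\bibitem[KLV]{KLV} Kamenova, L., Lu, S., Verbitsky, M., {\em Kobayashi pseudometric on hyperk\"ahler manifolds,} J. London Math. Soc. {\bf90} (2014), 436--450.

\bibitem[Ke]{Ke} Keum, J., {\em Automorphisms of Jacobian Kummer surfaces,} Compositio Math. {\bf107} (1997), 269--288.

\bibitem[KM]{KM} Kleinbock, D., Margulis, G., {\em Flows on homogeneous spaces and Diophantine approximation on manifolds,} Ann. of Math. {\bf148} (1998), 339--360.

\bibitem[O]{O} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture,} preprint, 2026, {\tt github.com/openai/math}.

\bibitem[Ra]{Ra} Ratner, M., {\em Raghunathan's topological conjecture and distributions of unipotent flows,} Duke Math. J. {\bf63} (1991), 235--280.

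\bibitem[Ro]{Ro} Roda, M., {\em Classifying hyperbolic ergodic stationary measures on compact complex surfaces with large automorphism groups,} arXiv:2410.18350.

\bibitem[Sh]{Sh} Shah, N., {\em Limit distributions of expanding translates of certain orbits on homogeneous spaces,} Proc. Indian Acad. Sci. Math. Sci. {\bf106} (1996), 105--125.

\bibitem[Su]{Su} Sullivan, D., {\em The density at infinity of a discrete group of hyperbolic motions,} Publ. Math. IH\'ES {\bf50} (1979), 171--202.

\bibitem[V]{V} Verbitsky, M., {\em Ergodic complex structures on hyperk\"ahler manifolds,} Acta Math. {\bf215} (2015), 161--182; erratum, arXiv:1708.05802.

\end{thebibliography}
}

\end{document}
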